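\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\cg}{cov.gon}
\DeclareMathOperator{\cng}{conn.gon}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Irrationality of Fano surfaces and theta divisors]{Measuring the irrationality of Fano surfaces and theta divisors with tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

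\begin{abstract}
We prove that the Fano surface of lines on every smooth cubic threefold has covering gonality $4$, connecting gonality $5$ and degree of irrationality $6$. This was previously known for a general cubic. We also prove that the symmetric square of every curve of genus three has degree of irrationality $4$, so that the Gauss map of the theta divisor of a plane quartic does not have minimal degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X\subset\PP^4$ be a smooth complex cubic threefold and let $S$ be the surface of lines on $X$. Six lines pass through a general point of $X$, so intersecting lines with a hyperplane gives a map of degree $6$ from $S$ to a cubic surface. The lines meeting a fixed line form a curve in $S$ of gonality at most $5$, and for a one-parameter family of special lines this drops to $4$.

These constructions bound three birational invariants. The \emph{degree of irrationality} $\irr(S)$ is the least degree of a dominant rational map $S\dashrightarrow\PP^2$. The \emph{covering gonality} $\cg(S)$ and the \emph{connecting gonality} $\cng(S)$ are the least gonalities of an integral curve through one, respectively two, general points. Gounelas and Kouvidakis \cite{GK} showed that the bounds $4$, $5$, $6$ are attained when $X$ is general. They left open the following question, which also appears in the survey of Chen and Martin \cite[\S1.4]{CM}.

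\begin{question}\label{q_fano}
Is there a smooth cubic threefold for which $\cg(S)=3$, $\cng(S)<5$ or $\irr(S)<6$?
\end{question}

\begin{remark}
The general case does not decide this, since such invariants can drop under specialization. For an arbitrary smooth cubic, the lower bound in \cite{GK} is $3$ for all three invariants.
\end{remark}

Our main theorem answers all three parts of the question.

\begin{theorem}\label{thm_fano}
Let $S$ be the Fano surface of any smooth cubic threefold. Then
\[
\cg(S)=4,\qquad \cng(S)=5,\qquad \irr(S)=6.
\]
Moreover, every surface that dominates $S$ has degree of irrationality at least $6$.
\end{theorem}

Another irregular surface with a classical map of degree $6$ is the symmetric square $C^{(2)}$ of a smooth plane quartic $C$. It is isomorphic to the theta divisor of the Jacobian of $C$, and the map is its Gauss map. Chen and Martin ask the following \cite[\S1.4]{CM}.

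\begin{question}\label{q_theta}
For a general curve $C$ of genus three, does the Gauss map compute $\irr(C^{(2)})$?
\end{question}

Here the classical construction can be improved.

\begin{theorem}\label{thm_sym}
Let $C$ be a smooth projective curve of genus $g\ge3$. If $g=3$ or $C$ is hyperelliptic, then $\irr(C^{(2)})=4$. Otherwise $\irr(C^{(2)})\ge5$.
\end{theorem}

The main new point in this theorem is the map of degree $4$ for plane quartics. The hyperelliptic case with $g\geq4$ is due to Bastianelli \cite{Bas}, and the lower bound $4$ in genus three is announced in \cite{CM} as forthcoming work of Martin. Our proof includes both. For curves of larger genus there are stronger lower bounds in \cite{Bas}, and Izadi, Martin and Zhang \cite{IMZ} compute $\irr(C^{(2)})$ for several classes of curves whose genus is large compared with their gonality. Table \ref{tbl} summarizes the changes.

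\begin{table}[ht]
\begin{tabular}{l|c|c|c}
surface & invariant & range from \cite{GK,Bas} & this paper\\ \hline\hline
$S$, any smooth cubic & $\cg$ & $3$ to $4$ & $4$\\
 & $\cng$ & $3$ to $6$ & $5$\\
 & $\irr$ & $3$ to $6$ & $6$\\ \hline
$C^{(2)}$, non-hyperelliptic, $g=3$ & $\irr$ & $3$ to $6$ & $4$\\
$C^{(2)}$, non-hyperelliptic, $g=4$ & $\irr$ & $3$ to $6$ & $5$ or $6$
\end{tabular}
\medskip
\caption{Measures of irrationality. The last row remains undecided.}\label{tbl}
\end{table}

The lower bounds in \cite{Bas,GK} start from the vanishing of traces of holomorphic two-forms, a method that goes back to Mumford \cite{Mum}. We use one-forms and two-forms together, as Alzati and Pirola did in \cite{AP}. The outcome is that the tangent planes at the $d$ points of a fibre span a space of dimension at most $d-1$ in the tangent space of the Albanese variety. On a Fano surface these tangent planes are the lines themselves, so the inequality becomes a statement about lines on $X$.

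Section \ref{sec_prelim} proves this inequality and collects the facts about cubic threefolds that we need. Section \ref{sec_main} proves Theorem \ref{thm_fano}. Section \ref{sec_sym} constructs maps from symmetric squares of plane curves and proves Theorem \ref{thm_sym}. Appendix \ref{app} classifies linear relations among at most four lines on $X$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Traces and tangent planes}

We work over $\C$. In this subsection $S$ is any smooth projective surface whose Albanese map $a:S\to\Alb(S)$ is generically finite onto its image. Let $V=H^0(S,\Omega^1_S)^\vee$ be the tangent space of $\Alb(S)$. For general $x\in S$, the image
\[
W_x=da(T_xS)\subset V
\]
has dimension two.

\begin{definition}
A \emph{correspondence of degree $d$} from a smooth irreducible surface $Y$ to $S$ consists of a smooth irreducible surface $Z$, a proper generically finite morphism $\pi:Z\to Y$ of degree $d$, and a dominant morphism $F:Z\to S$ that is injective on the general fibre of $\pi$.
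\end{definition}

For general $y\in Y$ we write $F(\pi^{-1}(y))=\{x_1,\dots,x_d\}$. The $x_i$ are distinct, they avoid any given proper closed subset of $S$, and they are local holomorphic functions of $y$ with invertible differentials. Since $Z$ is irreducible, monodromy permutes them transitively.

A dominant rational map $S\dashrightarrow\PP^2$ of degree $d$ gives a correspondence of degree $d$ from $\PP^2$. More generally, suppose that a surface $S'$ dominates $S$ and has a map of degree $e$ to $\PP^2$. Resolving the image of $S'$ in $\PP^2\times S$ gives a correspondence of degree at most $e$.

The next lemma is the linear algebra behind all our lower bounds. With the roles of source and target exchanged, it is the two-dimensional case of the estimate by which Voisin bounds the dimension of rational equivalence orbits on abelian varieties \cite{Voi}.

\begin{lemma}\label{lem_linear}
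Let $T$ be a vector space of dimension two, and let $M_1,\dots,M_d:T\to V$ be linear maps with
\[
\sum_i M_i=0\qquad\text{and}\qquad\sum_i\wedge^2M_i=0.
\]
Then the images of the $M_i$ span a space of dimension at most $d-1$.
\end{lemma}

\begin{proof}
Let $U\subset\C^d$ be the hyperplane of vectors with coordinate sum zero. The standard bilinear form is nondegenerate on $U$, so
\[
\big\langle(u,u'),(v,v')\big\rangle=u\cdot v'-u'\cdot v
\]
is a symplectic form on the space $U\oplus U$ of dimension $2(d-1)$. Choose a basis $e,e'$ of $T$, and for $\xi\in V^\vee$ put
\[
\rho(\xi)=\Big(\big(\xi(M_ie)\big)_i,\ \big(\xi(M_ie')\big)_i\Big).
\]
By the first hypothesis $\rho(\xi)\in U\oplus U$. By the second,
\[
\langle\rho(\xi),\rho(\eta)\rangle=(\xi\wedge\eta)\Big(\sum_iM_ie\wedge M_ie'\Big)=0.
\]
The image of $\rho$ is therefore isotropic, and has dimension at most $d-1$. The kernel of $\rho$ is the annihilator of the span of the images of the $M_i$, so that span has the same dimension.
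\end{proof}

\begin{proposition}\label{prop_span}
Consider a correspondence of degree $d$ from $Y$ to $S$. Assume that $H^0(Y,\Omega^2_Y)=0$, and let $y\in Y$ be general.
\begin{enumerate}
\item There are nonzero vectors $\lambda_i\in\wedge^2W_{x_i}$ with $\lambda_1+\dots+\lambda_d=0$ in $\wedge^2V$.
\item If in addition $\sum_ia(x_i)$ is independent of $y$, then
\[
\dim\big(W_{x_1}+\dots+W_{x_d}\big)\le d-1.
\]
\end{enumerate}
Both hypotheses hold when $Y$ is a smooth projective rational surface.
\end{proposition}

\begin{proof}
Let $M_i:T_yY\to V$ be the differential of $a\circ x_i$. It is injective with image $W_{x_i}$. For $\xi,\eta\in V^\vee$, the trace along $\pi$ of $F^*(\xi\wedge\eta)$ is a holomorphic two-form on $Y$ (see \cite{Mum}), and hence is zero. Its value at $y$ is $(\xi\wedge\eta)\circ\sum_i\wedge^2M_i$. Thus $\sum_i\wedge^2M_i=0$, which gives (1).

If $\sum_i a(x_i)$ is constant, then $\sum_iM_i=0$, and Lemma \ref{lem_linear} gives (2). Finally, a smooth projective rational surface has no holomorphic two-forms and no nonconstant rational map to an abelian variety.
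\end{proof}

\subsection{Lines on a cubic threefold}\label{sec_facts}

From here until the end of Section \ref{sec_main}, $X$ is a smooth cubic threefold and $S$ is its Fano surface, which is smooth and irreducible. We use the following standard facts. They are found in \cite{CG}; for (F4) and (F5) see also \cite[\S3]{GK}.

\begin{enumerate}
\item[(F1)] (Tangent bundle theorem.) The Albanese map of $S$ is unramified. The space $\PP^4$ can be identified with $\PP(V)$ so that $\PP(W_\ell)=\ell$ for every $\ell\in S$. In particular $a$ is finite, so every rational map from a rational variety to $S$ is constant.
\item[(F2)] The sum $a(\ell_1)+a(\ell_2)+a(\ell_3)$ is the same for all coplanar triples of distinct lines. Indeed, plane sections of $X$ are rationally equivalent, and the Abel--Jacobi map identifies $\Alb(S)$ with the intermediate Jacobian of $X$.
\item[(F3)] The threefold $X$ contains no plane and no quadric surface. In particular, a plane contains at most three lines of $X$.
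\item[(F4)] Only finitely many points of $X$, the \emph{Eckardt points}, lie on infinitely many lines. The lines through any other point form a zero-cycle of degree $6$ on $S$, which is reduced if the point is general.
\item[(F5)] The Hessian hypersurface $\Hess(X)$ does not contain $X$. If three distinct coplanar lines of $X$ pass through a point that is not an Eckardt point, then that point lies on $\Hess(X)$.
\end{enumerate}

It follows from (F4) that the lines meeting a given line $m$ form a curve $D_m\subset S$, and that a general line contains no Eckardt point.

We call distinct lines $\ell_1,\dots,\ell_d$ on $X$ \emph{dependent} if there are nonzero $\lambda_i\in\wedge^2W_{\ell_i}$ with $\sum_i\lambda_i=0$. The proof of the following lemma is given in Appendix \ref{app}. Closely related classifications appear in \cite[\S5]{GK}.

\begin{lemma}\label{lem_config}
Let $\ell_1,\dots,\ell_d$ be dependent lines on $X$, with $d\geq1$. Then $d\ge3$. If $d=3$, the lines are coplanar. If $d=4$, one of the following holds.
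\begin{enumerate}
\item[(i)] The four lines pass through one point.
\item[(ii)] After renumbering, $\ell_1\cap\ell_2=\{P\}$ and $\ell_3\cap\ell_4=\{P'\}$ with $P\ne P'$, and no other pair of the lines meets. The line $m$ through $P$ and $P'$ lies on $X$, and $\ell_1,\ell_2,m$ are distinct and coplanar.
\end{enumerate}
\end{lemma}

\subsection{Families of curves}\label{sec_families}

Suppose that $\cg(S)=d$. By \cite[Lemma 2.1]{GK}, followed by a generically finite base change, there are
\begin{itemize}
\item a smooth projective family of irreducible curves $\cC\to B$ over a smooth irreducible variety,
\item a dominant morphism $F:\cC\to S$ that maps each fibre $\cC_b$ birationally onto a curve $C_b\subset S$, and
\item a finite morphism $\pi:\cC\to\PP^1\times B$ over $B$ of degree $d$.
\end{itemize}
If $\cng(S)=d$, the same holds with $\cC\times_B\cC\to S\times S$ dominant.

Restricting to a general curve $B'\subset B$ gives a correspondence of degree $d$ from $\PP^1\times B'$ to $S$. The surface $\PP^1\times B'$ has no holomorphic two-forms, because its canonical bundle has negative degree on each $\PP^1\times\{b\}$. By Proposition \ref{prop_span}(1), the $d$ lines over a general point $(t,b)\in\PP^1\times B$ are therefore dependent.

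\section{Main Work}\label{sec_main}

\subsection{The upper bounds}

The inequalities $\cg(S)\le4$ and $\irr(S)\le6$ are proved for every smooth cubic in \cite[Theorems 1.4 and 1.7]{GK}. By \cite[Lemma 3.3]{GK}, the curve $D_m$ is irreducible and has a pencil of degree $5$ when $m$ is general.

These curves are pairwise distinct. Indeed, if $D_m=D_{m'}$ with $m'\neq m$, then the five other lines through a general point $P\in m$ would lie in the plane spanned by $P$ and $m'$, contrary to (F3). The $D_m$ thus form a two-dimensional family of irreducible curves, and those through a general point sweep out $S$. Hence $\cng(S)\le5$.

\subsection{Covering families}

\begin{proposition}\label{prop_cov}
We have $\cg(S)\ge4$.
\end{proposition}

\begin{proof}
Suppose that $\cg(S)=d\le3$, and take the correspondence from $\PP^1\times B'$ of Section \ref{sec_families}. By Lemma \ref{lem_config} we have $d=3$, and the lines $\ell_1,\ell_2,\ell_3$ over a general point are coplanar. Their sum in $\Alb(S)$ is constant by (F2). Proposition \ref{prop_span}(2) then gives
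\[
\dim(W_{\ell_1}+W_{\ell_2}+W_{\ell_3})\le2.
\]
By (F1) the three lines coincide, a contradiction.
\end{proof}

\subsection{Correspondences from a rational surface}

\begin{proposition}\label{prop_rational}
Every correspondence from a smooth projective rational surface $Y$ to $S$ has degree at least $6$.
\end{proposition}

\begin{proof}
Let $d$ be the degree, and let $\ell_1,\dots,\ell_d$ be the lines over a general $y\in Y$. By Proposition \ref{prop_span} and (F1), they are dependent and lie in a linear space of dimension at most $d-2$. For $d\le3$ this is impossible since the lines are distinct, and for $d=4$ it contradicts (F3).

Suppose then that $d=5$. By (F3) the five lines span a hyperplane $\PP(H)$, where $H\subset V$ has dimension four. Write the relation as $\sum_i\lambda_i=0$ in $\wedge^2H$. The wedge product is a nondegenerate symmetric form on $\wedge^2H$ with values in $\wedge^4H\cong\C$. Two lines in $\PP(H)$ meet exactly when their Pl\"ucker vectors are orthogonal.

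Form the graph on $\{1,\dots,5\}$ in which $i\neq j$ are joined when $\ell_i$ meets $\ell_j$. Monodromy preserves this graph and is transitive on its vertices, so all vertices have the same valence. The number of vertices is odd, so the valence is $0$, $2$ or $4$.

\smallskip
\emph{Valence $2$.} The graph is a pentagon. Index the lines by $\mathbb{Z}/5$ so that $\ell_i$ meets $\ell_{i\pm1}$, and put $\beta_i=\lambda_i\wedge\lambda_{i+2}$, which is nonzero. Wedging the relation with $\lambda_i$ gives $\beta_i=-\beta_{i-2}$. Applying this five times gives $\beta_i=-\beta_i$, a contradiction.

\smallskip
\emph{Valence $4$.} The lines meet pairwise and are not coplanar, so they pass through one point $P$. Since $\ell_1$ is general, $P$ is not an Eckardt point. Subtracting $\ell_1+\dots+\ell_5$ from the cycle of lines through $P$ leaves a single line $m$, which depends rationally on $y$. By (F1) it is constant. Then $\ell_1$ always lies on the curve $D_m$, although the correspondence dominates $S$.

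\smallskip
\emph{Valence $0$.} Call a line a transversal if it meets all the $\ell_i$. A transversal meets $X$ in five distinct points, so it lies on $X$. It also belongs to one ruling of the smooth quadric containing $\ell_1,\ell_2,\ell_3$. That quadric is not contained in $X$, so there are only finitely many transversals, and distinct transversals are skew.

The transversals are the points where the Pl\"ucker quadric meets $\PP(K)$, where $K\subset\wedge^2H$ is the orthogonal complement of the $\lambda_i$. The relation gives $\dim K\ge2$. Since the intersection is finite, $\PP(K)$ is a line, and it cuts out a cycle $m+m'$ of degree two.

This cycle depends rationally on $y$, so $a(m)+a(m')$ is constant. Near a general $y$ we may regard $m$ and $m'$ as holomorphic functions, and
\[
d(a\circ m)=-d(a\circ m').
\]
If $m=m'$, this differential vanishes. If $m\ne m'$, it takes values in $W_m\cap W_{m'}$, which is zero because the two lines are skew. In both cases $m$ is constant. Again $\ell_1$ is confined to the curve $D_m$, a contradiction.
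\end{proof}

\subsection{Connecting families}

\begin{proposition}\label{prop_conn}
We have $\cng(S)\ge5$.
\end{proposition}

\begin{proof}
Otherwise $\cng(S)=4$, by Proposition \ref{prop_cov}. Take a connecting family as in Section \ref{sec_families}. The lines $\ell_1,\dots,\ell_4$ over a general point $(t,b)$ are dependent. Since $\PP^1\times B$ is irreducible, the same case of Lemma \ref{lem_config} holds for all general $(t,b)$.

In either case let $P$ be the point $\ell_1\cap\ell_2$. It is not an Eckardt point. For fixed general $b$, the line $\ell_1$ moves with $t$, and so $P$ moves as well.

\smallskip
\emph{Case} (ii). The line $m$ is determined by the unordered quadruple, so it depends rationally on $(t,b)$. By (F1) it is independent of $t$; call it $m_b$. All four lines meet $m_b$, so $C_b\subset D_{m_b}$.

By (F5) the moving point $P\in m_b$ lies on $\Hess(X)$, and so $m_b\subset\Hess(X)$. The lines of $X$ contained in $\Hess(X)$ form a proper closed subset of $S$, because lines cover $X$. The pairs of lines that both meet a member of this subset form a set of dimension at most three. Hence the curves $C_b$ do not connect two general points of $S$.

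\smallskip
\emph{Case} (i), \emph{when $P$ sweeps out $X$.} Six distinct lines pass through $P$. Let $m,m'$ be the two that differ from the $\ell_i$. The cycle $m+m'$ depends rationally on $(t,b)$, and it determines $P=m\cap m'$. For general $b$ we therefore obtain a nonconstant map $\PP^1\to\Sym^2S$.

The associated double cover of $\PP^1$ is irreducible, since otherwise $m$ and $m'$ would both be constant by (F1). Its image in $S$ is an integral curve of gonality at most $2$. These curves cover a dense subset of $S$, because the lines $m$ sweep out $X$. This contradicts Proposition \ref{prop_cov}.

\smallskip
\emph{Case} (i), \emph{when $P$ does not sweep out $X$.} Let $Y$ be the closure of the image of the rational map
\[
\PP^1\times B\dashrightarrow\Sym^4S,\qquad(t,b)\mapsto\ell_1+\dots+\ell_4.
\]
The point $P$ determines this cycle up to finitely many choices, so $\dim Y\le2$. Since $\ell_1$ is general in $S$, we have $\dim Y=2$.

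The image of $\PP^1\times\{b\}$ is a rational curve in $Y$, and it determines $C_b$. The curves $C_b$ form a family of dimension at least two, so the same is true of these rational curves. A non-rational surface has no such family: it is either not uniruled, or ruled over a curve of positive genus, and then its moving rational curves are the fibres. Thus $Y$ is rational.

The incidence variety in $Y\times S$ is dominated by $\cC$ over a dense open subset of $Y$, so it is irreducible there. After taking closures and resolving singularities, it gives a correspondence of degree $4$ from a rational surface to $S$. This contradicts Proposition \ref{prop_rational}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_fano}}

Propositions \ref{prop_cov} and \ref{prop_conn} give the lower bounds for $\cg(S)$ and $\cng(S)$. If a surface $S'$ dominates $S$, there is a correspondence from $\PP^2$ to $S$ of degree at most $\irr(S')$. Proposition \ref{prop_rational} therefore gives $\irr(S')\ge6$, and in particular $\irr(S)\ge6$. These agree with the upper bounds. \qed

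\section{Symmetric Squares in Low Genera}\label{sec_sym}

\subsection{The bisector map}

The Gauss map of the theta divisor sends two points of a plane quartic to the line joining them. We send them to their perpendicular bisector instead, for a Euclidean structure whose circular points lie on the curve.

\begin{proposition}\label{prop_bisector}
Let $\Gamma\subset\PP^2$ be an integral curve of degree $\delta$ whose normalization $C$ has genus at least two. Let $c_1,c_2\in\Gamma$ be distinct points of multiplicities $\mu_1,\mu_2$, and let $L$ be the line through them. Put $\iota=\mu_1\mu_2+1$ if $L$ lies in the tangent cone of $\Gamma$ at both points, and $\iota=\mu_1\mu_2$ otherwise. Then
\[
\irr(C^{(2)})\le\binom{\delta}{2}-\iota.
\]
\end{proposition}

\begin{proof}
Choose affine coordinates $(z,w)$ on $\PP^2\setminus L$ so that $c_1$ and $c_2$ are the points at infinity of the two axes. For $(\alpha,\beta)\in\C^*\times\C$ define
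\[
\sigma_{\alpha,\beta}(z,w)=\Big(\frac{w-\beta}{\alpha},\ \alpha z+\beta\Big).
\]
This is a projective involution. It preserves $L$, exchanges $c_1$ and $c_2$, and fixes every point of the line $w=\alpha z+\beta$, which we call its axis.

Two points $(z_1,w_1)$ and $(z_2,w_2)$ are exchanged by $\sigma_{\alpha,\beta}$ exactly when
\[
w_2=\alpha z_1+\beta,\qquad w_1=\alpha z_2+\beta.
\]
If $z_1\ne z_2$ and $w_1\ne w_2$, these equations have a unique solution $(\alpha,\beta)$, and $\alpha\ne0$. The solution is symmetric in the two points, so it defines a rational map
\[
\psi:C^{(2)}\dashrightarrow\C^*\times\C.
\]
We consider $\psi$ on the open set of pairs of smooth affine points of $\Gamma$ with $z_1\neq z_2$ and $w_1\neq w_2$. Writing $\sigma=\sigma_{\alpha,\beta}$, the fibre over $(\alpha,\beta)$ consists of pairs $\{p,\sigma(p)\}$ with $p\in\Gamma\cap\sigma(\Gamma)$ and $p$ off the axis.

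The group $\operatorname{Aut}(C)$ is finite, and a projectivity preserving $\Gamma$ is determined by its action on $C$. Hence $\sigma(\Gamma)=\Gamma$ for only finitely many $(\alpha,\beta)$. The fibres over these points have dimension at most one, and all other fibres are finite. So $\psi$ is generically finite and dominant.

Now let $(\alpha,\beta)$ be general. The axis is a general line, so it meets $\Gamma$ in $\delta$ distinct affine points, all of which lie on $\sigma(\Gamma)$. At $c_1$ the curves $\Gamma$ and $\sigma(\Gamma)$ have multiplicities $\mu_1$ and $\mu_2$. Their local intersection number is at least $\mu_1\mu_2$, and is strictly larger if they share the tangent line $L$. It is therefore at least $\iota$, and the same holds at $c_2$. B\'ezout's theorem gives
\[
2\deg\psi+\delta+2\iota\le\delta^2,
\]
which is the required bound.
\end{proof}

\begin{corollary}\label{cor_quartic}
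If $C$ is a smooth plane quartic, then $\irr(C^{(2)})\le4$.
\end{corollary}

\begin{proof}
The $28$ odd theta characteristics of $C$ give $28$ lines that cut out divisors of the form $2c_1+2c_2$. When $c_1=c_2$, this point is a Weierstrass point of weight two. The total weight is $24$, so this happens for at most $12$ of the lines. Choose one with $c_1\ne c_2$. Then $\iota=2$, and Proposition \ref{prop_bisector} gives the bound $6-2=4$.
\end{proof}

\begin{remark}
The count can also be checked in coordinates. The quartic has an equation $f(z,w)=z^2w^2+(\text{terms of degree}\le3)$. Put $G(u,v)=f(u,\alpha v+\beta)$. A fibre of $\psi$ consists of unordered solutions of $G(u,v)=G(v,u)=0$ with $u\ne v$. The quartic term of $G$ is symmetric, so $(G(u,v)-G(v,u))/(u-v)$ has degree at most two. This leaves at most eight ordered solutions.
\end{remark}

\begin{remark}
Bastianelli \cite{Bas} proves that
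\[
\irr(C^{(2)})\le\min\left\{\delta_1^2,\ \binom{\delta_2}{2},\ \binom{\delta_3-1}{2}-g\right\},
\]
where $\delta_1$ is the gonality of $C$, and $\delta_r$ for $r=2,3$ is the least degree of a nondegenerate birational model of $C$ in $\PP^r$. By Proposition \ref{prop_bisector}, $\irr(C^{(2)})$ is strictly less than the middle term whenever $g\ge2$. For a general curve, Brill--Noether theory shows that the three terms are asymptotic to $g^2/4$, $2g^2/9$ and $9g^2/32$. So this bound is not attained by a general curve of large genus.
\end{remark}

\subsection{Proof of Theorem \ref{thm_sym}}

If $C$ is hyperelliptic, the map $C^{(2)}\to(\PP^1)^{(2)}=\PP^2$ has degree $4$. Every other curve of genus three is a plane quartic, and Corollary \ref{cor_quartic} applies. It remains to show that if $g\ge3$ and $\varphi:C^{(2)}\dashrightarrow\PP^2$ is dominant of degree $d\le4$, then $d=4$, and either $g=3$ or $C$ is hyperelliptic.

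Here $V=H^0(C,K_C)^\vee$, and the plane $W_{p+q}$ is spanned by the images of $p$ and $q$ under the canonical map. Write a general fibre of $\varphi$ as
\[
\{p_1+q_1,\ \dots,\ p_d+q_d\}.
\]
Let $D$ be the reduced divisor on $C$ supported on all the $p_i$ and $q_i$, and put $n=\deg D$. Since $C\times C$ is irreducible, monodromy is transitive on the $2d$ ordered pairs $(p_i,q_i)$ and $(q_i,p_i)$. Every point of $D$ therefore occurs in the same number $k$ of the $d$ unordered pairs, and $nk=2d$.

The divisor $D$ depends rationally on the point of $\PP^2$, so it moves in a single linear system. It determines the fibre up to finitely many choices, and hence
\[
h^0(D)\ge3.
\]
Let $r$ be the dimension of the subspace of $V$ spanned by the points of $D$. Proposition \ref{prop_span} and the Riemann--Roch theorem give
\[
r\le d-1,\qquad h^0(D)=n-r+1,\qquad h^1(D)=g-r.
\]

Suppose that $k=1$. Then $n=2d$ and $h^0(D)\ge d+2$. A special divisor of degree $2d$ has at most $d+1$ independent sections by Clifford's theorem \cite[Chapter III]{ACGH}, so $h^1(D)=0$. Thus $g=r\le d-1\le3$, which forces $g=3$ and $d=4$.

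Suppose that $k\ge2$. Then $n\le d\le4$, and $h^1(D)=h^0(D)-n+g-1\ge1$. Clifford's theorem gives $3\le h^0(D)\le n/2+1$, so $n=d=4$ and equality holds. By the equality case of the same theorem, either $D$ is canonical, in which case $g=3$, or $C$ is hyperelliptic. \qed

\subsection{A consequence}

\begin{corollary}
Every smooth projective curve $C$ of genus $g\le3$ satisfies $\irr(C^{(2)})=g+1$. In particular, the theta divisor of the Jacobian of any curve of genus three has degree of irrationality $4$.
\end{corollary}

\begin{proof}
For $g=0$ the surface is $\PP^2$, and for $g=1$ it is birational to $C\times\PP^1$. For $g=2$ it is birational to the Jacobian of $C$. Every principally polarized abelian surface has degree of irrationality $3$, by a theorem of Huang, Jiang and Yang \cite{HJY}. For $g=3$ the surface is birational to the theta divisor, and Theorem \ref{thm_sym} applies.
\end{proof}

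\appendix

\section{Structure of Linear Relations among Lines}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_config}]
Let $\lambda,\lambda'\in\wedge^2V$ be Pl\"ucker vectors of two distinct lines. Then $\lambda+\lambda'\ne0$. If the lines meet, $\lambda+\lambda'$ is decomposable and represents a third line in the pencil that they span. If they are skew, $\lambda+\lambda'$ has rank four, and the smallest subspace $H\subset V$ with $\lambda+\lambda'\in\wedge^2H$ is the span of the two lines.

It follows at once that $d\ge3$. If $d=3$, then $\lambda_1+\lambda_2=-\lambda_3$ is decomposable, so the three lines lie in one pencil and are coplanar.

Let $d=4$, and put
\[
\tau=\lambda_1+\lambda_2=-\lambda_3-\lambda_4.
\]
Suppose first that the lines are pairwise skew. Then $\tau$ has rank four, so all four lines lie in one $\PP^3$. A line meeting $\ell_1,\ell_2,\ell_3$ lies in this $\PP^3$, and wedging its Pl\"ucker vector with the relation shows that it meets $\ell_4$. It has four distinct points on $X$, so it lies on $X$. Such lines sweep out a quadric surface, contrary to (F3).

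We may therefore assume that $\ell_1$ and $\ell_2$ meet in a point $P$ and span a plane $\Pi$. Then $\tau$ is decomposable, so $\ell_3$ and $\ell_4$ meet in a point $P'$ and span a plane $\Pi'$. The line $m$ represented by $\tau$ belongs to both pencils and differs from all four lines. If $P=P'$, we are in case (i).

Assume that $P\ne P'$. The plane $\Pi$ lies in the tangent hyperplane to $X$ at $P$, and $\Pi'$ lies in the tangent hyperplane at $P'$. Thus $m$ is tangent to the cubic $X$ at two distinct points, and so $m\subset X$. By (F3) we have $\Pi\ne\Pi'$, and therefore $\Pi\cap\Pi'=m$. The lines $\ell_1,\ell_2$ meet $m$ only at $P$, while $\ell_3,\ell_4$ meet it only at $P'$. Hence no other pair of the four lines meets, and we are in case (ii).
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of Algebraic Curves, Volume I}.
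\newblock Springer-Verlag, 1985.

\bibitem[AP92]{AP}
A.~Alzati and G.~P. Pirola.
\newblock On the holomorphic length of a complex projective variety.
\newblock {\em Arch. Math.}, 59:398--402, 1992.

\bibitem[Bas12]{Bas}
F.~Bastianelli.
\newblock On symmetric products of curves.
\newblock {\em Trans. Amer. Math. Soc.}, 364:2493--2519, 2012.

\bibitem[CG72]{CG}
C.~H. Clemens and P.~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math.}, 95:281--356, 1972.

\bibitem[CM25]{CM}
N.~Chen and O.~Martin.
\newblock A primer on measures of irrationality.
\newblock arXiv:2509.03783, 2025.

\bibitem[GK19]{GK}
F.~Gounelas and A.~Kouvidakis.
\newblock Measures of irrationality of the Fano surface of a cubic threefold.
\newblock {\em Trans. Amer. Math. Soc.}, 371, 2019. Numbering as in arXiv:1707.00853.

\bibitem[HJY26]{HJY}
S.~Huang, Z.~Jiang, and X.~Yang.
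\newblock Degree of irrationality of abelian surfaces.
\newblock arXiv:2609.02169, 2026.

\bibitem[IMZ26]{IMZ}
E.~Izadi, O.~Martin, and J.~Zhang.
\newblock On some birational invariants of symmetric squares of curves.
\newblock arXiv:2612.00298, 2026.

\bibitem[Mum68]{Mum}
D.~Mumford.
\newblock Rational equivalence of $0$-cycles on surfaces.
\newblock {\em J. Math. Kyoto Univ.}, 9:195--204, 1968.

\bibitem[Voi18]{Voi}
C.~Voisin.
\newblock Chow ring and gonality of general abelian varieties.
\newblock {\em Ann. H. Lebesgue}, 1:313--332, 2018.

\end{thebibliography}

\end{document}
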